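# Likelihood ratio tests at arbitrary singularities: limit laws and a uniform Berry–Esseen theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekvall, Hössjer, Bottai and Albin give sufficient conditions for a likelihood ratio statistic with singular information to converge to the supremum of a $\bar\chi^2$-process. We replace five of their assumptions by one weaker condition, which is also necessary when the limiting score is standard Gaussian. We then treat analytic likelihoods with possibly dependent data, assuming no quadratic expansion, identifiability or consistency, and nothing about the rank of the information. For these models we obtain the limit law and a Gaussian approximation of the power function that is uniform over all true parameters and all nested hypotheses. For independent data its error is $O(n^{-1/2+\epsilon})$, and the exponent $1/2$ is optimal. The results apply to testing $k_0$ against $k$ states in a hidden Markov model, for any $k_0<k$.

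## 1. Known results

Ekvall, Hössjer, Bottai and Albin [EHBA] consider parameters $(\xi,t)$, where $\xi\in\Xi(t)\subset\mathbb R^p$ and $t$ is unidentifiable at the null value $\xi_0\in\Xi(t)$. The information $I(t)=A(t)A(t)^\top$ is nonsingular for $t\in\mathcal T_{ns}$. For such $t$, put $\delta=\sqrt nA(t)^\top(\xi-\xi_0)$ and write

$$2\{\ell_n(\xi,t)-\ell_n(\xi_0,t)\}=2\delta^\top Z_n(t)-|\delta|^2\{1+\mathcal R_n(\xi,t)\}.\tag{1}$$

Their Assumption 2\* says that $\lim_{\epsilon\downarrow0}\limsup_nP^*(\sup_{|\delta|\le\epsilon\sqrt n}|\mathcal R_n|>\eta)=0$ for every $\eta>0$. Their Assumption 5\* says that $Z_n\Rightarrow Z$ in the uniform norm on $\mathcal T_{ns}$, with $Z$ tight. Their Theorem 3.12 states that the supremum $\Lambda_n^{ns}$ of (1) satisfies

$$\Lambda_n^{ns}\Rightarrow\sup_{t\in\mathcal T_{ns}}\ \sup_{\delta\in\Delta(t)}\{2\delta^\top Z(t)-|\delta|^2\},\tag{2}$$

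where $\Delta(t)=A(t)^\top C(t)$ and $C(t)$ is the tangent cone of $\Xi(t)$ at $\xi_0$.

That theorem also assumes uniform consistency (Assumption 3), eigenvalue bounds (4\*), closedness (6), uniform Chernoff regularity (7), topological conditions on the singular set (8), and star-shapedness of $\Xi(t)$ (9). Their Corollary 3.2 is the nonsingular version, related to [An]. They show that 2\* can fail after a reparametrization, and ask for a theory covering more singularities.

The strongest related results I know are the following.

- For i.i.d. data, [LS] and [AGM] obtain limits under loss of identifiability, building on [DG]. They use Donsker conditions on normalized scores.
- Watanabe [W] uses resolution of singularities for i.i.d. data. The true distribution is fixed, and the log-likelihood ratio is analytic as an $L^s$-valued map.
- Drton [D] treats semialgebraic hypotheses inside regular models. Recent papers compute tangent sets for rank constraints [Co] and strongly identifiable mixtures [LPRH].
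- For dependent data, [KS] treat $k_0$ against $k_0+1$ regimes in Markov switching models.
- Error bounds are available for regular models [AR]. Near singularities, [MAR] propose keeping the rescaled model instead of its tangent cone, with a pointwise justification.

To my knowledge, no earlier theorem for general singular models gives a distributional approximation uniform in the true parameter, or a near-optimal rate.

## 2. New results

### 2.1 The exact condition for (2)

Define $C(t)=\{c:\operatorname{dist}(\xi_0+sc,\Xi(t))=o(s)\text{ as }s\downarrow0\}$. This cone always exists, and it is the cone of [EHBA] under their Assumption 7. For $\xi\ne\xi_0$, write $A(t)^\top(\xi-\xi_0)=rv$ with $r>0$ and $|v|=1$. Empty suprema are $0$ and empty infima are $\infty$.

**(C)** For each $\epsilon>0$, restricting the supremum $\Lambda_n^{ns}$ to $|A(t)^\top(\xi-\xi_0)|\le\epsilon$ changes it by $o_{P^*}(1)$.

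**(D)** With the infimum taken over $t'\in\mathcal T_{ns}$ and unit vectors $v'\in\Delta(t')$,
$$\lim_{\epsilon\downarrow0}\ \sup_{(\xi,t):\,0<r\le\epsilon}\ \inf_{t',v'}E\{|v^\top Z(t)-v'^\top Z(t')|\wedge1\}=0.$$

**Theorem 1.** *Assume 2\*, 5\* and (C). Then (D) implies (2). If $Z$ is a centered Gaussian process with $Z(t)\sim N(0,I_p)$, then (2) holds if and only if (D) holds.*

Condition (C) follows from Assumption 3 and boundedness of $I$. Condition (D) follows from Assumption 9 alone, or from Assumptions 4 and 7. So Theorem 1 contains Theorem 3.12 and Corollary 3.2 of [EHBA].

Condition (D) can fail. Take $Y_i\sim N((t\xi_1,\xi_2),I_2)$ with $t\in[0,1]$, $\xi_0=0$ and $\Xi=\{|\xi_2|\le\xi_1^2\le1\}$. Formula (2) gives $\chi_1^2$. But the means are dense in $[-1,1]^2$, so the true limit is $\chi_2^2$. The next two theorems need neither 2\* nor (D).

### 2.2 Uniform Gaussian approximation

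Let $\Theta\subset\mathbb R^d$ be compact and subanalytic, for example compact and semialgebraic. Under $P_{n,\vartheta}$, the observations $Y_{n1},\dots,Y_{nn}$ have positive conditional densities $e^{\lambda_{ni}(\vartheta)}$ given the past $\mathcal F_{i-1}$, with respect to fixed $\sigma$-finite measures. Conditional expectations are computed from these densities. The true parameter is $\theta$, and $E_i$ and $\operatorname{Cov}_i$ denote moments under $\theta$ given $\mathcal F_{i-1}$.

**(A1)** For each data value, $\lambda_{ni}$ is real analytic on a neighbourhood of $\Theta$, which may depend on the data. Its derivatives are measurable in the data. Write $\|\lambda\|_s=\max_{|\alpha|\le s}\sup_\Theta|\partial^\alpha\lambda|$.

**(A2)** For $q=3$ and every $s$,
$$\sup_{n,i,\theta}E_\theta\sup_\vartheta E_\vartheta(\|\lambda_{ni}\|_s^q\mid\mathcal F_{i-1})<\infty.$$

**(A3)** For fixed $\vartheta,\vartheta'$, the averages $n^{-1}\sum_iE_i\lambda_{ni}(\vartheta)$ and $n^{-1}\sum_i\operatorname{Cov}_i\{\lambda_{ni}(\vartheta),\lambda_{ni}(\vartheta')\}$ differ from their means by $o_P(1)$, uniformly in $\theta$.

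**(A4)** For each $l$ there are $c_l>0$ and $n_l$ such that, for $n\ge n_l$ and all $\theta,\vartheta$,
$$\mathrm{KL}(P_{n,\theta}\|P_{n,\vartheta})\ge c_l\,n\,\mathrm{TV}(P_{l,\theta},P_{l,\vartheta})^2.$$

For independent data (A3) is trivial. By Pinsker's inequality, (A4) is automatic for i.i.d. data, and for finitely many independent strata with proportions bounded below. In these cases only analyticity and moments are assumed.

Put $m_i(\vartheta)=\lambda_{ni}(\vartheta)-\lambda_{ni}(\theta)$, $L_n=\sum_im_i$ and $K_n=-E_\theta L_n$. Let $G_n$ be a centered Gaussian process with covariance
$$\Gamma_n(\vartheta,\vartheta')=\sum_iE_\theta\operatorname{Cov}_i\{m_i(\vartheta),m_i(\vartheta')\},$$
and let $L_n^G=G_n-K_n$. For independent data, $L_n^G$ is the Gaussian process with the mean and covariance of $L_n$. For $\emptyset\neq B_0\subset B_1\subset\Theta$, put
$$X_n(B)=2\sup_BL_n,\qquad\Lambda_n=X_n(B_1)-X_n(B_0).$$
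Define $X_n^G$ and $\Lambda_n^G$ in the same way from $L_n^G$.

**Theorem 2.** *Assume (A1)–(A4). There are $c>0$, $n_0$ and $\omega_n\to0$ such that the following hold for all $n\ge n_0$ and all $\theta\in\Theta$.*

*(a) A continuous $G_n$ and a variable $R$ can be constructed together with the data so that $Ee^{cR^2}\le2$, $|G_n|\le R\sqrt{K_n}$, and, with probability at least $1-\omega_n$,*
$$|L_n-L_n^G|\le\omega_n(\sqrt{K_n}+K_n)\quad\text{on all of }\Theta.\tag{3}$$

*(b) For $0<x_0<x_1<\infty$ there is a constant $C$ with*
$$\sup_{B_0\subset B_1}\ \sup_{\theta\in B_1}\ \sup_{x_0\le x\le x_1}\big|P_\theta(\Lambda_n>x)-P(\Lambda_n^G>x)\big|\le C\omega_n\log^4(1/\omega_n).$$

*(c) Suppose the observations are independent and (A2) holds for every $q$. Then for every $\epsilon>0$ one can take $\omega_n=O(n^{-1/2+\epsilon})$. For Bernoulli data the left side in (b) is at least of order $n^{-1/2}$.*

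Part (b) covers the size and the whole power function, including parameters that approach a singularity at any speed. The sets $B_0,B_1$ are arbitrary.

On the event (3), with $\omega_n\le1/2$,
$$\max(L_n,L_n^G)\le(R+1)\sqrt{K_n}-K_n/2.\tag{4}$$
So every maximum likelihood estimator satisfies $K_n(\hat\theta_n)=O_P(1)$ uniformly in $\theta$, with no logarithmic factor. Also, $|X_n(B)-X_n^G(B)|\le C\omega_n(1+R^2)$ simultaneously for all $B$ containing a zero of $K_n$. This approximates the profile process of [EHBA] in the uniform norm, including at singular $t$.

The dependence of $\Lambda_n^G$ on $n$ is needed for the rate. Take $Y_i\sim N(\vartheta,I_2)$, $\theta=0$, $B_0=\{0\}$ and $B_1=\{0\le\vartheta_1\le1,\ 0\le\vartheta_2\le\vartheta_1^{1+1/k}\}$. With $Z=\sqrt n\,\bar Y$, the limit has the law of $(Z_1)_+^2$. We have $\Lambda_n\ge(Z_1)_+^2\wedge n$. For $n\ge4$ we also have $\Lambda_n\ge Z_1^2+n^{-1/(2k)}$ on $\{1\le Z_1\le2,\ Z_2\ge1\}$. Hence the limit law has error at least $cn^{-1/(2k)}$ at $x=2$.

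### 2.3 The limit law

Fix $\theta$ and let $\Theta_*=\{\vartheta:P_{n,\vartheta}=P_{n,\theta}\text{ for all }n\}$.

**(A5)** $\Gamma_n/n$ converges pointwise.

Write the limit as $\langle h(\vartheta),h(\vartheta')\rangle$ in a Hilbert space $\mathcal H$. For i.i.d. data, $h(\vartheta)$ is the centered log-likelihood ratio in $L^2(P_\theta)$. For $t\in B\cap\Theta_*$, let $\Delta_B(t)$ be the cone of all limits of $c_jh(\vartheta_j)$ with $c_j\ge0$ and $B\ni\vartheta_j\to t$. Let $\mathbb W$ be the isonormal Gaussian process on $\mathcal H$.

**Theorem 3.** *Assume (A1)–(A5). Let $B\subset\Theta$ be compact and subanalytic, and let it meet $\Theta_*$. Then each $\Delta_B(t)$ is a closed finite-dimensional cone. Suppose $\operatorname{dist}(\theta_n,\Theta_*)\to0$ and $\sqrt n\,h(\theta_n)\to h_0$. Under $P_{n,\theta_n}$,*
$$X_n(B)\Rightarrow\sup_{t\in B\cap\Theta_*}\ \sup_{\delta\in\Delta_B(t)}\{2\mathbb W(\delta)+2\langle\delta,h_0\rangle-\|\delta\|^2\},$$
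*where $\mathbb W$ is taken continuous on the union of the cones. Convergence is joint over finitely many such $B$, so the corresponding $\Lambda_n$ converges too.*

The null case is $\theta_n=\theta$. Thus the form (2) survives every analytic singularity, although the cones may be nonconvex and may involve higher derivatives.

For example, consider Gaussian location mixtures with any fixed number of components, weights in the closed simplex and means in a box. Here $\|\lambda\|_s\le C_se^{C_s|y|}$, so Theorems 2 and 3 apply in full. This covers Examples 5.1 and 5.3 of [EHBA], including the parametrization of Example 5.1 for which their theorem fails.

**Corollary 4.** *Consider a stationary $k$-state hidden Markov model with transition probabilities $q_{jl}(\vartheta)\ge\sigma>0$ and positive emission densities $f_j(y;\vartheta)$. Suppose $q_{jl}$ and $\log f_j(y;\cdot)$ satisfy (A1), and that for all $s,q$,*
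$$\sup_{\theta,j,j'}\int\|\log f_j(y;\cdot)\|_s^q\,f_{j'}(y;\theta)\,\nu(dy)<\infty.$$
*Then (A1)–(A5) hold, so Theorem 2(a,b) and Theorem 3 apply.*

This includes multivariate Gaussian emissions whose means and positive definite covariances range over compact semialgebraic sets. To test $k_0$ against $k$ states, let $B_0$ require that states $k_0,\dots,k$ share their emission parameter and transition row.

**Limitations.** Theorems 2 and 3 need analyticity, so they exclude change-point locations and linkage loci. Theorem 1 has no such restriction. The constants are not explicit, and no rate is claimed for dependent data. The cones are characterized as limit sets, whereas [KS] compute them in their cases.

## 3. Proof of Theorem 1

Let $U$ be any set, let $r:U\to(0,\infty)$, and let
$$\Lambda_n=0\vee\sup_{u\in U}\big[2\sqrt n\,r(u)Z_n(u)-nr(u)^2\{1+\mathcal R_n(u)\}\big].$$
Assume:

- **(H1)** $Z_n\Rightarrow Z$ in $\ell^\infty(U)$, with $Z$ tight.
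- **(H2)** $\lim_{\epsilon\downarrow0}\limsup_nP^*(\sup_{r\le\epsilon}|\mathcal R_n|>\eta)=0$ for every $\eta>0$.
- **(H3)** For each $\epsilon>0$, restriction to $r\le\epsilon$ changes $\Lambda_n$ by $o_{P^*}(1)$.

Let $\bar U$ be the metric completion of $U$ under $d(u,u')=E\{|Z(u)-Z(u')|\wedge1\}$. Then $\bar U$ is compact and $Z$ extends continuously to it almost surely. To see this, note that tightness makes $Z$ uniformly continuous for some totally bounded pseudometric [VW, Lemma 1.5.9]. On the compact completion for that pseudometric, $d$ is continuous, and the set of pairs with $d=0$ has a countable dense subset. So $Z$ almost surely agrees on all such pairs and descends to the quotient, which is $\bar U$.

Let $S\subset\bar U$ consist of the limits of sequences $u_j$ with $r(u_j)\to0$. Call $s\in S$ *accessible* if, for each $x>0$, there are $u_n\to s$ with $\sqrt n\,r(u_n)\to x$.

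**Proposition 5.** *Assume (H1)–(H3), and let $S'$ be a set of accessible points. If $S'$ is dense in $S$, then $\Lambda_n\Rightarrow\sup_{S'}Z_+^2$, jointly with anything that converges jointly with $Z_n$ to a tight limit. If $Z$ is centered Gaussian with unit variances, density is also necessary for this limit.*

*Proof.* Put $\Phi_n(z)=0\vee\sup_u\{2\sqrt n\,r(u)z(u)-nr(u)^2\}$. Suppose $\|Z_n\|_\infty\le M$ and $|\mathcal R_n|\le\eta\le1/2$ on $\{r\le\epsilon\}$. On that set, the criteria with and without $\mathcal R_n$ are both negative when $\sqrt n\,r>4M$. Elsewhere on it they differ by at most $16M^2\eta$. Hence $\Lambda_n=\Phi_n(Z_n)+o_{P^*}(1)$. The same localization shows that the $\Phi_n$ are equi-Lipschitz on bounded sets.

For $z$ continuous on $\bar U$, only points with $r\le2\|z\|_\infty/\sqrt n$ matter. Compactness therefore gives $\limsup\Phi_n(z)\le\sup_Sz_+^2$. For accessible $s$ and every $x>0$ we have $\liminf\Phi_n(z)\ge2xz(s)-x^2$. Thus $\liminf\Phi_n(z)\ge\sup_{S'}z_+^2$. The extended continuous mapping theorem [VW, Theorem 1.11.1] proves sufficiency.

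For necessity, take $s\in S\setminus\overline{S'}$. The correlation $\gamma(s')$ of $Z(s')$ with $Z(s)$ is at most some $\gamma_0\in[0,1)$ on $S'$. The bounded process $Z'=Z-\gamma Z(s)$ is independent of $Z(s)$. Choose $M$ with $P(\|Z'\|_\infty\le M)>0$, and then $x$ with $\gamma_0(x+1)+M<x$. The event $\{\|Z'\|_\infty\le M,\ x\le Z(s)\le x+1\}$ has positive probability, and on it
$$2xZ(s)-x^2\ge x^2>\sup_{S'}Z_+^2.$$

Take $u_j\to s$ with $r(u_j)\to0$, and put $n_j=\lceil x^2/r(u_j)^2\rceil$. Then
$$\liminf_j\Phi_{n_j}(Z)\ge\max\{\sup_{S'}Z_+^2,\ 2xZ(s)-x^2\}.$$
By equicontinuity, $E^*\arctan\Lambda_n-E\arctan\Phi_n(Z)\to0$ [VW, Theorem 1.12.1]. Fatou's lemma now gives $\liminf_jE^*\arctan\Lambda_{n_j}>E\arctan\sup_{S'}Z_+^2$. ∎

For Theorem 1, take $u=(\xi,t)$ with $\xi\neq\xi_0$, and $Z_n(u)=v^\top Z_n(t)$. Assumptions 5\*, 2\* and (C) give (H1)–(H3). By the definition of $C(t)$, each unit vector $v'\in\Delta(t)$ determines an accessible point at which $Z$ equals $v'^\top Z(t)$. Let $S'$ be the set of these points. Then $\sup_{S'}Z_+^2$ is the right side of (2), and (D) says exactly that $S'$ is dense in $S$. This proves Theorem 1.

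Under Assumption 9, $\xi-\xi_0\in C(t)$, so the infimum in (D) is zero. Under Assumptions 4 and 7, $\operatorname{dist}(v,\Delta(t))\to0$ uniformly as $r\to0$. Since $Z$ is bounded, (D) follows again.

## 4. A normal form for pairs of parameters

The use of resolution of singularities for likelihoods is due to Watanabe [W]. Here we resolve the true and candidate parameters jointly, for all sample sizes at once, using only pathwise analyticity. We need three facts.

- **(F1)** A compact subanalytic set is the image of a compact real analytic manifold under an analytic map [BM, Theorem 0.1].
- **(F2)** Let an analytic function on a manifold vanish identically on no component. After pullback by some proper surjective analytic map of manifolds, it is locally a monomial times a nonvanishing function [BM, Corollary 4.9].
- **(F3)** The ring of analytic functions on a compact real analytic manifold is Noetherian [F].

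**Lemma 6.** *Assume (A1) and (A4), and let $\mathcal S\subset\Theta^2$ be compact and subanalytic. There are a finite disjoint union $Q$ of cubes $[0,1]^e$, an analytic map $u\mapsto(\theta(u),\vartheta(u))$ from $Q$ into $\mathcal S$, and a function $\rho$ equal to a monomial on each cube, with the following properties. Properties (a) and (b) hold outside one null set of data in each row.*

*(a) For all $(\theta,\vartheta)\in\mathcal S$ outside the image, $\lambda_{ni}(\vartheta)=\lambda_{ni}(\theta)$.*

*(b) For all $u\in Q$,*
$$\lambda_{ni}(\vartheta(u))-\lambda_{ni}(\theta(u))=\rho(u)a_{ni}(u),\qquad\|a_{ni}\|_{C^s(Q)}\le C_s\|\lambda_{ni}\|_{s+s_0}.$$
*Here $s_0$ is fixed, and $a_{ni}$ is a fixed linear function of $\lambda_{ni}$.*

*(c) There is $c>0$ such that $\mathrm{KL}(P_{n,\theta(u)}\|P_{n,\vartheta(u)})\ge cn\rho(u)^2$ on all of $Q$, for all large $n$.*

*Proof.* By (F1), parametrize $\mathcal S$ by a compact manifold $\mathcal N$. Let $f_{ni}$ be the pullback of $\sum_{j\le i}\{\lambda_{nj}(\vartheta)-\lambda_{nj}(\theta)\}$. It is an analytic random element of the Polish space $C^\infty(\mathcal N)$. The measures in each row are equivalent, so the support of its law does not depend on the true parameter.

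Let $\mathcal A$ be the set of analytic functions lying in at least one of these supports. Then $f_{ni}\in\mathcal A$ almost surely. By (F3), finitely many $g_j\in\mathcal A$ generate the ideal generated by $\mathcal A$. Put $F=\sum g_j^2$. Every $f\in\mathcal A$ satisfies $f^2\le C_fF$.

Discard the components on which $F\equiv0$; this accounts for (a). Apply (F2) to the others. Since $F\ge0$, the exponents are even. Cover the resulting compact manifold by finitely many coordinate cubes, then split them into orthants, reflect and rescale. Dummy coordinates give a common dimension $e\geq1$. On each cube, $F$ is $\rho^2$ times a positive continuous function, where $\rho(u)=u^k$ for a multi-index $k$.

For smooth $f$ on the cube, define
$$\mathsf Df(u)=\frac1{k!}E\,(\partial^kf)(\tau_1u_1,\dots,\tau_eu_e).$$
Here the $\tau_j$ are independent $\mathrm{Beta}(1,k_j)$ variables, with $\tau_j=1$ if $k_j=0$. Clearly $\|\mathsf Df\|_{C^s}\le\|f\|_{C^{s+|k|}}$. If $|f|\le C\rho$, then $\partial_j^lf=0$ on $\{u_j=0\}$ for $l<k_j$. Taylor's formula in each variable then gives $f=\rho\,\mathsf Df$. Taking $a_{ni}=\mathsf D(f_{ni}-f_{n,i-1})$ and using the chain rule proves (b).

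For (c), fix $u_0\in Q$. By continuity $\sum_j(\mathsf Dg_j)^2>0$ everywhere, so some $\mathsf Dg_j(u_0)\ne0$. This $g_j$ lies in the support of some $f_{li}$. Hence there are a closed neighbourhood $V$ of $u_0$ and $\beta>0$ for which the event
$$\Omega_0=\{\min_V|\mathsf Df_{li}|>\beta,\ \sup|f_{li}|<1/\beta\}$$
has positive probability. By Fatou's lemma, $P_{l,\theta}(\Omega_0)$ is lower semicontinuous in $\theta$. Its infimum $p_0$ over $\Theta$ is therefore positive.

Since $e^{f_{li}(u)}$ is the likelihood ratio of the first $i$ observations in row $l$, for $u\in V$ we get
$$2\,\mathrm{TV}(P_{l,\theta(u)},P_{l,\vartheta(u)})\ge E_{\theta(u)}|e^{f_{li}(u)}-1|\ge p_0\beta e^{-1/\beta}\rho(u).$$
Cover $Q$ by finitely many such $V$ and apply (A4). ∎

## 5. Proof of Theorem 2

Apply Lemma 6 with $\mathcal S=\Theta^2$. All constants and $o_P(1)$ terms below are uniform in $\theta$. Write $a_i=a_{ni}$, and define on all of $Q$
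$$M_n=\frac1{\sqrt n}\sum_i(a_i-E_ia_i),\qquad\bar a_n=\frac1n\sum_iE_ia_i,$$
$$V_n(u,u')=\frac1n\sum_i\operatorname{Cov}_i\{a_i(u),a_i(u')\},\qquad v_n=EV_n.$$
On the fibre $Q_\theta=\{u:\theta(u)=\theta\}$,
$$L_n(\vartheta(u))=\sqrt n\rho M_n+n\rho\bar a_n,\qquad K_n(\vartheta(u))=-n\rho E\bar a_n\ge cn\rho^2.\tag{5}$$
Outside $\vartheta(Q_\theta)$, both $L_n$ and $K_n$ vanish.

### Step 1. The drift

When $\rho(u)>0$, $a_i(u)$ is a fixed linear combination of two values of $\lambda_{ni}$. So (A3) gives laws of large numbers for $\bar a_n$ and $V_n$ at a dense set of points. By (A2), their Lipschitz constants have bounded means. Finite nets give
$$\|\bar a_n-E\bar a_n\|_\infty+\|V_n-v_n\|_\infty=o_P(1).\tag{6}$$

Let $\kappa_i=\sup_\vartheta E_\vartheta(\|a_i\|_\infty^3\mid\mathcal F_{i-1})$, and let $\bar\kappa_n$ be their average. Then $E\bar\kappa_n\le C$. Fix $u\in Q_\theta$ and put $m=\rho a_i$, so that $e^m$ is a conditional likelihood ratio and $E_ie^m=1$. The inequalities
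$$|e^m-1-m|\le\tfrac12m^2(1+e^m),\qquad|e^m-1-m-\tfrac12m^2|\le\tfrac16|m|^3(1+e^m)$$
give $|E_im|\le\rho^2\kappa_i^{2/3}$ and $|E_im+\frac12E_im^2|\le\rho^3\kappa_i/3$. Also $|E_im|\le\rho\kappa_i^{1/3}$, so $(E_im)^2\le\rho^3\kappa_i$. Therefore
$$|\rho\bar a_n(u)+\tfrac12\rho^2V_n(u,u)|\le\rho^3\bar\kappa_n\qquad(u\in Q_\theta).\tag{7}$$

Use (7) and its expectation where $\rho\le\epsilon$, and use $\rho\le\rho^2/\epsilon$ elsewhere. On $Q_\theta$ this gives
$$\rho|\bar a_n-E\bar a_n|\le\rho^2\big\{\|V_n-v_n\|_\infty+\epsilon(\bar\kappa_n+C)+\epsilon^{-1}\|\bar a_n-E\bar a_n\|_\infty\big\}.$$
Since $\epsilon$ is arbitrary, (5) and (6) yield
$$|n\rho\bar a_n+K_n|\le o_P(1)K_n\quad\text{uniformly on }Q_\theta.\tag{8}$$
For independent data, the left side of (8) is zero.

### Step 2. The Gaussian process

Orthogonality of martingale differences gives $E\|M_n\|_{H^s}^2\le C_s$ in every Sobolev space $H^s(Q)$. The centered Gaussian process $W_n$ with the same covariance $v_n$ satisfies the same bounds. By Sobolev embedding,
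$$E\|M_n\|_{C^s}^2+E\|W_n\|_{C^s}^2\le C_s\quad\text{for every }s.\tag{9}$$

Consider those $w\in C(Q)$ for which some continuous $g$ on $\Theta$ satisfies $g(\vartheta(u))=\sqrt n\rho(u)w(u)$ on $Q_\theta$ and vanishes outside $\vartheta(Q_\theta)$. They form a closed subspace. It contains $M_n$ almost surely, with $g$ the martingale part of $L_n$. Every continuous linear functional vanishing on this subspace has zero variance at $M_n$, hence at $W_n$. By Hahn–Banach and separability, $W_n$ lies in the subspace almost surely. Its associated function $g$ has covariance $\Gamma_n$, and we take it as $G_n$.

Expand $W_n=\sum_j\sqrt{\mu_j}\,\zeta_j\varphi_j$ in $H^e(Q)$, with $\varphi_j$ orthonormal and $\zeta_j$ independent standard normal. The embedding $H^{2e}\to H^e$ is Hilbert–Schmidt, because $e>e/2$. The square root of the covariance operator in $H^{2e}$ has bounded Hilbert–Schmidt norm. The $\sqrt{\mu_j}$ are the singular values of the product of these two operators, so $\sum_j\sqrt{\mu_j}\le C$.

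Put $R_0^2=\sum_j\sqrt{\mu_j}\,\zeta_j^2$. Jensen's inequality gives $Ee^{cR_0^2}\le2$. For any continuous linear functional $\phi$ on $H^e$, two applications of Cauchy–Schwarz give
$$|\phi(W_n)|\le R_0\Big(\sum_j\sqrt{\mu_j}\,\phi(\varphi_j)^2\Big)^{1/2}\le R_0\{\operatorname{sd}\phi(W_n)\}^{1/2}\|\phi\|^{1/2}.\tag{10}$$
Point evaluations have bounded norms. Thus (5) gives $|G_n|\le R\sqrt{K_n}$ with $R=CR_0$.

We also need a modulus of continuity. Taking expectations in (7) gives $|K_n-\frac12\operatorname{Var}G_n|\le CK_n^{3/2}/\sqrt n$, and (5) gives $\operatorname{Var}G_n\le CK_n$. Suppose $K_n(\vartheta),K_n(\vartheta')\le y^2$, and let $D=\operatorname{sd}\{G_n(\vartheta)-G_n(\vartheta')\}$. This difference is a functional of $W_n$ of norm at most $Cy$. Applying (10) to it, and the two preceding bounds to $K_n$, gives
$$|L_n^G(\vartheta)-L_n^G(\vartheta')|\le C\{R\sqrt{Dy}+Dy+y^3/\sqrt n\}.\tag{11}$$

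### Step 3. Proof of (a)

We claim that the Prokhorov distance between the laws of $M_n$ and $W_n$ on $C(Q)$ tends to zero uniformly in $\theta$. Take any sequence of true parameters. By (9), both sequences of processes are tight. By Arzelà–Ascoli, every subsequence has a further subsequence along which $v_n\to v$ uniformly.

Along it, (6) gives convergence of the conditional covariances, and (A2) gives Lyapunov's condition. The martingale central limit theorem shows that $M_n$ converges to the centered Gaussian process with covariance $v$. So does $W_n$, which proves the claim.

By Strassen's theorem, we can couple so that $\|M_n-W_n\|_\infty=o_P(1)$. Together with (5) and (8), this proves (3). We may enlarge $\omega_n$ and $n_0$ so that $n^{-1/2}\le\omega_n\le1/2$.

### Step 4. Proof of (b)

This step is an anti-concentration bound for a difference of Gaussian suprema; see [BFS] for related inequalities. We may take $n$ large. By continuity, we may also take $B_0$ and $B_1$ closed. Put $T^2=c^{-1}\log(1/\omega_n)$, so that $P(R>T)\le2\omega_n$.

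Suppose (3) holds and $R\le T$. By (4), any point where $2L_n$ or $2L_n^G$ is at least $-x_1-1$ has $K_n\le CT^2$. So $X_n(B)\vee(-x_1-1)$ and $X_n^G(B)\vee(-x_1-1)$ differ by at most $CT^2\omega_n$, for every $B$. Both suprema over $B_1$ are nonnegative, because $\theta\in B_1$. Hence
$$|\Lambda_n\wedge(x_1+1)-\Lambda_n^G\wedge(x_1+1)|\le\eta:=CT^2\omega_n.$$
For large $n$, $\eta<\min(1,x_0/2)$. It remains to bound the probability of
$$\mathcal E=\{|\Lambda_n^G-x|\le\eta,\ R\le T\}.$$

On $\mathcal E$, let $\vartheta_j$ maximize $L_n^G$ over $B_j$. Both points have $K_n\le CT^2$, and $L_n^G(\vartheta_1)-L_n^G(\vartheta_0)\ge x_0/4$. Since $T^3/\sqrt n\to0$, (11) forces $D\ge cT^{-3}$ for this pair.

Define the convex functional
$$\psi(g)=\max\{2\sup_{B_1}(g-K_n)-x,\ 2\sup_{B_0}(g-K_n)\}.$$
Let $G'$ be an independent copy of $G_n$, and let $E'$ integrate over $G'$. For $\tau>0$ put $\mathcal J=E'\psi(G_n+\tau G')-\psi(G_n)$. Convexity and symmetry give $\mathcal J\ge0$. On $\mathcal E$, both terms in the maximum are within $\eta$ of $\psi(G_n)$. Therefore
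$$\mathcal J\ge-\eta+2\tau E'\max\{G'(\vartheta_0),G'(\vartheta_1)\}=-\eta+2\tau D/\sqrt{2\pi}\ge\eta,$$
if we take $\tau=C\eta T^3$.

On the other hand, $G_n+\tau G'$ has the law of $aG_n$, where $a=\sqrt{1+\tau^2}$. Since $\psi(aG_n)\ge-x_1$, a point attaining $\psi(aG_n)$ has $\sqrt{K_n}\le aR+\sqrt{x_1}$. Hence
$$\psi(aG_n)-\psi(G_n)\le2(a-1)R(aR+\sqrt{x_1})\le2\tau^2R(R+\sqrt{x_1}).$$
So $E\mathcal J\le C\tau^2$. Markov's inequality gives $P(\mathcal E)\le C\tau^2/\eta\le C\omega_nT^8$, which proves (b).

### Step 5. Proof of (c)

We use Zaitsev's coupling, in the form of [BeM, (1.1)]. Let $S$ be a sum of independent centered vectors in $\mathbb R^N$, each of norm at most $b$. For each $y>0$, $S$ can be coupled with a centered Gaussian vector $Z$ of the same covariance so that
$$P(|S-Z|>y)\le C_1N^2\exp\{-C_2y/(N^2b)\},\tag{12}$$
where $C_1,C_2$ are universal.

Fix a small $\gamma>0$ and an integer $s\ge1/\gamma$. Divide each cube into subcubes of side $1/\lceil n^\gamma\rceil$. Let $\Pi f\in\mathbb R^N$ list the derivatives of $f$ of order below $s$ at their centres. Then $N\le Cn^{\gamma e}$, and Taylor's formula gives
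$$\|f\|_\infty\le C|\Pi f|+Cn^{-1}\|f\|_{C^s}.\tag{13}$$

Put $U_i=\Pi(a_i-Ea_i)$ and $S=n^{-1/2}\sum U_i=\Pi M_n$. Form $S'$ in the same way from the centered versions of $U_i1\{|U_i|\le\sqrt Nn^\gamma\}$. All moments of $|U_i|/\sqrt N$ are bounded, so for large $q$,
$$E|S-S'|^2\le C_qNn^{-\gamma(q-2)}\le Cn^{-2}.$$

Apply (12) to $S'$ with $b=2\sqrt Nn^{\gamma-1/2}$ and $y=N^2bn^\gamma$, obtaining $Z'$. Using regular conditional distributions, construct $Z$ so that $(Z,Z')$ is Gaussian with the covariance of $(S,S')$. Then construct $W_n$ with $\Pi W_n=Z$.

By Chebyshev's inequality and (9), each of $|S-S'|$, $|Z-Z'|$ and $n^{-1}\|M_n-W_n\|_{C^s}$ is at most $n^{-1/2}$, except with probability $C/n$. So (12) and (13) give, with probability at least $1-C/n$,
$$\|M_n-W_n\|_\infty\le Cn^{-1/2+\gamma(2+5e/2)}.$$
Since $\gamma$ is arbitrary and the left side of (8) vanishes, the rate follows.

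For the lower bound, take Bernoulli data with $\Theta=B_1=[1/4,3/4]$, $\theta=1/2$ and $B_0=\{1/2\}$. Then $\Lambda_n=\psi_n(|Z_n|)$, where $Z_n$ is the standardized binomial count, $\psi_n$ is strictly increasing, and $\psi_n(z)\to z^2$ locally uniformly. Also $\Lambda_n^G=\psi_n(|Z|)$ with $Z$ standard normal. By Stirling's formula, $\Lambda_n$ has an atom of mass at least $cn^{-1/2}$ in $(x_0,x_1)$ for large $n$. But $\Lambda_n^G$ has no atoms. ∎

## 6. Proof of Theorem 3

Apply Lemma 6 to $\{\theta\}\times B$ for each of the given sets $B$, and also for $B=\Theta$. Let $Q$ be the disjoint union of the resulting sets $Q_B$. The arguments of Section 5 apply, now with $Q_\theta=Q$. By Lemma 6(b,c), $\vartheta(u)\in\Theta_*$ exactly when $\rho(u)=0$.

By (A5), $v_n$ converges on the dense set $\{\rho>0\}^2$. By equicontinuity it converges uniformly, say to $v$. Hence $b(u)=h(\vartheta(u))/\rho(u)$ extends continuously to $Q$, with $\langle b(u),b(u')\rangle=v(u,u')$. Step 3 gives $M_n\Rightarrow\mathbb W\circ b$ in $C(Q)$. By (5) and the expectation of (7), $\|b\|^2\ge2c-C\rho$. So $\|b\|^2\ge c$ on $\{\rho\le\epsilon_0\}$ for some $\epsilon_0>0$.

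**The cones.** The unit vectors of $\Delta_B(t)$ are exactly
$$\{b(u)/\|b(u)\|:u\in Q_B,\ \vartheta(u)=t\}.\tag{14}$$
For one inclusion, lift a sequence $\vartheta_j\to t$ with $h(\vartheta_j)\ne0$ to $Q_B$ and use compactness. For the other, approach $u$ from the interior of its cube. The set (14) is compact, so the cone is closed.

The ring of analytic germs at $t$ is Noetherian. So finitely many realizations $m^{(1)},\dots,m^{(p)}$ generate the ideal of all realizations of all $\lambda_{ni}-\lambda_{ni}(\theta)$, taken outside the null sets of Lemma 6. Write $m^{(j)}\circ\vartheta=\rho a^{(j)}$. Any realization equals $\sum_jc_jm^{(j)}$ near $t$, with $c_j$ analytic. Dividing by $\rho$ and passing to the limit gives
$$a_{ni}(u)=\sum_jc_j(t)a^{(j)}(u)\quad\text{whenever }\vartheta(u)=t.$$
For any $p+1$ such points $u_l$, choose a nonzero vector $w$ with $\sum_lw_la^{(j)}(u_l)=0$ for all $j$. Then $\sum_lw_la_{ni}(u_l)=0$ almost surely for all $n,i$, so $\sum_lw_lb(u_l)=0$. Thus the cone spans at most $p$ dimensions.

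**The null limit.** Apply Proposition 5 with
$$U=\{u\in Q_B:0<\rho\le\epsilon_0\},\qquad r=\rho\|b\|,\qquad Z_n=M_n/\|b\|.$$
Condition (H1) was shown above. By (7), $|\mathcal R_n|\le C(\|V_n-v\|_\infty+\rho\bar\kappa_n)$, which gives (H2). By (5) and (8), for each $\epsilon>0$ we have $L_n<0$ on $\{\rho>\epsilon\}$ with probability tending to one. This gives (H3) and justifies the restriction to $\rho\le\epsilon_0$.

The space $\bar U$ is the closure in $\mathcal H$ of $\{b(u)/\|b(u)\|:u\in U\}$, and $S$ is the union over $t$ of the sets (14). In particular, $\mathbb W$ has a continuous version on $S$, which extends by homogeneity to the cones.

Every point of $S$ is accessible. Indeed, on the segment from a zero of $\rho$ to the centre of its cube, $r$ is continuous and is positive just after the starting point. The intermediate value theorem supplies the required $u_n$. Hence $X_n(B)\Rightarrow\sup_S\mathbb W_+^2$, jointly in $B$ and jointly with $M_n$. This is the claim for $\theta_n=\theta$.

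**Local alternatives.** It suffices to argue along subsequences. If $\theta_n\in\Theta_*$, the null result applies. Otherwise $\theta_n=\vartheta(u_n)$ with $u_n\to u_0$ in $Q_\Theta$. The set $\Theta_*=\bigcap_n\{K_n=0\}$ is closed, so $\rho(u_0)=0$. Then $\sqrt n\rho(u_n)\to x:=\|h_0\|/\|b(u_0)\|$, and $h_0=xb(u_0)$. By (5)–(7), under $\theta$,
$$L_n(\theta_n)=xM_n(u_0)-\tfrac12\|h_0\|^2+o_P(1).$$
By Le Cam's third lemma, the limit under $\theta_n$ is the null limit tilted by $\exp\{\mathbb W(h_0)-\frac12\|h_0\|^2\}$. This tilt adds $\langle\cdot,h_0\rangle$ to $\mathbb W$. ∎

## 7. Proof of Corollary 4

Let $z_i(\vartheta)\in[\log\sigma,0]^k$ be the vector of log probabilities of the $i$th hidden state given $Y_1,\dots,Y_{i-1}$. Put $g_{ij}=\log f_j(Y_i;\vartheta)$ and $p_j(w)=e^{w_j}/\sum_le^{w_l}$. Then
$$\lambda_i=\log\sum_je^{z_{ij}+g_{ij}},\qquad z_{i+1}=\Psi(\vartheta,z_i+g_i),\qquad\Psi_l(\vartheta,w)=\log\sum_jq_{jl}p_j(w).$$
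The stationary law is a rational function of the transition matrix, with entries at least $\sigma$. This gives (A1).

**Contraction.** Row $l$ of $\partial_w\Psi$ is $\pi_l-p$, where $\pi_{lj}=q_{jl}p_j/\sum_{j'}q_{j'l}p_{j'}\ge\sigma p_j$. So $\pi_l-p=(1-\sigma)(\pi_l'-p)$ for a probability vector $\pi_l'$. Hence $\partial_w\Psi$ has operator norm at most $1-\sigma$ for the norm
$$\|w\|=\max\{|w|_\infty,\ \max_jw_j-\min_jw_j\}.$$
All derivatives of $\Psi$ are bounded on $\Theta\times\mathbb R^k$.

**(A2).** Let $d_{i,s}=\max_{|\alpha|\le s}\sup_\Theta\|\partial^\alpha z_i\|$. For $s\geq1$, the chain rule gives
$$d_{i+1,s}\le(1-\sigma)d_{i,s}+C_s(1+d_{i,s-1}+\|g_i\|_s)^s.$$
By Minkowski's inequality and induction on $s$, all moments of $d_{i,s}$ are bounded uniformly in $i$ and $\theta$. Moreover, $\|\lambda_i\|_s\le C_s(1+d_{i,s}+\|g_i\|_s)^s$. The variable $d_{i,s}$ is $\mathcal F_{i-1}$-measurable, and every conditional law of $Y_i$ is a mixture of emission laws. This proves (A2).

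**(A3) and (A5).** Each conditional mean or covariance in (A3) is a bounded Lipschitz function of $z_i(\theta),z_i(\vartheta),z_i(\vartheta')$, with uniform constants. Restart the recursions from the stationary laws at time $i-j$. By contraction, this changes the function by at most $C(1-\sigma)^j$, and makes it depend only on $Y_{i-j},\dots,Y_{i-1}$.

The hidden chain mixes at rate $1-\sigma$. So the covariances of these terms decay geometrically, and their averages have variance $O(1/n)$. This gives (A3). By stationarity, the restarted term has the law of the $(j+1)$st term. The expectations therefore form a Cauchy sequence, which gives (A5).

**(A4).** Fix $l$. Choose an event for $l$ consecutive observations whose probability under $\theta$ exceeds that under $\vartheta$ by $\tau=\mathrm{TV}(P_{l,\theta},P_{l,\vartheta})$. Let $S$ count its occurrences in $N=\lfloor n/l\rfloor$ consecutive disjoint blocks.

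Under $\vartheta$, reveal the hidden states and observations block by block. By geometric mixing, the Doob martingale of $S$ has increments bounded by $C_0=1+1/\sigma$. Hoeffding's lemma gives $\log E_\vartheta e^{a(S-E_\vartheta S)}\le a^2NC_0^2/2$. The variational inequality for relative entropy then yields
$$\mathrm{KL}(P_{n,\theta}\|P_{n,\vartheta})\ge\sup_a\{aN\tau-a^2NC_0^2/2\}=\frac{N\tau^2}{2C_0^2}.$$
This is (A4). ∎
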